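\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}

\title{Smoothed Analysis of A* When the Heuristic Sees the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With an inconsistent heuristic, A* may need exponentially many node expansions. Chen and Yao recently showed that randomly perturbing the edge weights makes this number polynomial, provided that the heuristic is fixed before the perturbation. Their result does not cover heuristics computed from the actual weights, such as pattern databases and landmarks.

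We remove this restriction and find three regimes. Consider $n$ nodes and independent weights with densities at most $\kappa$. For arbitrary heuristics, the smoothed number of expansions is $\kappa\cdot 2^{(1+o(1))\sqrt{2n}}$ whenever $n^5\le\kappa\le 2^{o(n)}$. The upper bound holds for every order of expansion, and the lower bound holds for A* with an admissible heuristic. For heuristics that are Lipschitz in the weights, with polynomial parameters, the answer is $n^{\Theta(\log n/\log\log n)}$. Finally, the number is polynomial for pattern databases and landmarks, including their compressed and randomized forms, and for all Lipschitz heuristics with independent evaluation errors.
\end{abstract}

\section{Introduction}
A* searches for a shortest path under the guidance of a heuristic $h$, an estimate of the remaining distance to the goal. An \emph{admissible} heuristic is a lower bound on this distance, and it makes the returned path optimal. A \emph{consistent} heuristic satisfies the triangle inequality along every edge, and it ensures that no node is expanded twice. Without consistency, an $n$-node graph can force $\Omega(2^n)$ expansions~\cite{martelli}. Nevertheless, inconsistent heuristics work well in experiments~\cite{felner}.

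Chen and Yao~\cite{chenyao} proposed an explanation through smoothed analysis~\cite{spielman}. They proved that if the $m$ edge weights are independent with densities at most $\kappa$, then A* makes $O(n^2m\kappa)$ expansions in expectation. Their model requires the heuristic to be chosen before the weights are drawn.

In applications the order is usually the opposite. A pattern database~\cite{culberson} stores distances in an abstraction of the weighted graph. A landmark heuristic~\cite{goldberg} stores distances in the graph itself. Inconsistency arises when such tables are compressed or consulted at random~\cite{felner}. A learned heuristic may read the weights as its input. In each case, any noise in the weights is also present in the heuristic. The proof in~\cite{chenyao} varies one weight while the order in which the relevant paths are discovered stays fixed, and this is no longer possible. We are led to the following question: \textbf{Does noise still prevent the blow-up of A* when the heuristic is computed from the noisy weights?}

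\subsection{Our contributions}
\noindent\textbf{Main results}. The answer depends on how the heuristic uses the weights.

\begin{theorem}[Informally, Theorems~\ref{thm:upper} and~\ref{thm:lower}]
When the heuristic may depend on the perturbed weights, the smoothed number of expansions of A* is
\begin{enumerate}[(i)]
\item polynomial for heuristics assembled from polynomially many pattern database and landmark entries, and for Lipschitz heuristics with independent evaluation errors;
\item $n^{\Theta(\log n/\log\log n)}$ for Lipschitz heuristics;
\item $\kappa\cdot2^{(1+o(1))\sqrt{2n}}$ for arbitrary heuristics, if $n^5\le\kappa\le2^{o(n)}$.
\end{enumerate}
In (i) and (ii), $\kappa$ and the Lipschitz constant are polynomial in $n$.
\end{theorem}

Part (i) extends the smoothed explanation to the standard sources of inconsistency. Parts (ii) and (iii) show that some structure is necessary: noise does not make A* polynomial even for admissible Lipschitz heuristics. Part (iii) also shows that noise always removes the exponential worst case. Its upper bound allows any order of expansion, so it covers weighted A*, pathmax, and heuristics that are learned during the search.

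\medskip
\noindent\textbf{Our techniques}. We first prove a deterministic bound. The number of expansions is at most $n^2+n^4/\delta$, where $\delta$ is the smallest gap between the best and second-best paths in $n^2$ path families defined by the heuristic. These families move with the weights, so the usual isolation lemma does not apply. For (i), we show that they change only polynomially often as one weight varies. For (ii), we reveal the weights to increasing precision. Each step reduces the cycle rank of the graph of candidate paths by a factor of about $\log n$. For (iii), we show that $2^k$ expansions require about $k$ independent cycles whose signed weights decrease geometrically. This event has probability about $2^{-k^2/2}$, while the adversary essentially chooses among $2^n$ sets of nodes. The lower bounds use random subset sums to rebuild Martelli's counter at scales below the noise.

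\subsection{Related work}
\noindent\textbf{Theoretical analysis of A*}. Exponential examples are due to Johnson~\cite{johnson} for Dijkstra's algorithm with negative weights and to Martelli~\cite{martelli} for A*. For integer weights, the number of expansions is polynomial in $n$ and the largest weight~\cite{felner}. One can also avoid the blow-up by changing the algorithm~\cite{martelli,mero,helmert}. Our subject is the unmodified algorithm, although the phases in Section~\ref{sec:gap} are a recursive form of the threshold in Martelli's algorithm B. The closest work is~\cite{chenyao}. For heuristics independent of the noise, its polynomial is smaller than ours. We know of no earlier smoothed bound for heuristics that depend on the noise.

\medskip
\noindent\textbf{Smoothed analysis of algorithms}. For a fixed family of solutions, the gap between the two best is controlled by the isolation lemma~\cite{mvv} and by the winner gap of Beier and V\"ocking~\cite{beier}. We use their deferred-decision argument, as does~\cite{chenyao}. Playing the rank of a set of linear forms against a union bound is standard in the smoothed analysis of local search~\cite{etscheid}. Eliminating cycles scale by scale is reminiscent of the isolation of matchings in~\cite{fenner}. Our Lipschitz lower bound uses Lueker's theorem on random subset sums~\cite{lueker}.

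\section{Preliminaries}
\noindent\textbf{Problem formulation}. Let $G=(V,E)$ be a simple directed graph with $n$ nodes, $m$ edges, weights $w\in[0,1]^E$, start $s$ and goal $t$. Paths are directed and simple. We write $w(P)$ for the length of a path $P$, and $P[x,y]$ for its part from $x$ to $y$. Logarithms have base 2, and $n$ is sufficiently large.

\medskip
\noindent\textbf{Inconsistent A*}. Initially $g(s)=0$, all other labels $g(v)$ are infinite, and only $s$ is open. Each iteration selects an open node $v$ of minimum \emph{key} $g(v)+h(v)$. If $v=t$, the search stops. Otherwise $v$ is \emph{expanded}: it is closed, and for each edge $(v,x)$ with $g(v)+w_{(v,x)}<g(x)$, the label $g(x)$ is lowered to this value and $x$ is opened. In upper bounds we omit the goal test, which can only prolong the run.

The \emph{parent} of an expansion is the expansion that set the label it uses. Following parents gives a walk from $s$, the \emph{history} of the expansion, whose length is that label. Successive expansions of a node have strictly decreasing labels. Hence histories are distinct simple paths, and there are at most $n^n$ expansions.

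\medskip
\noindent\textbf{Smoothed analysis model}. As in~\cite{chenyao}, an instance is \emph{$\kappa$-smoothed} if its weights are independent and have densities at most $\kappa$ on $[0,1]$. A \emph{heuristic rule} is a Borel map $w\mapsto h_w\in\real^V$ on $[0,1]^E$. The weights are drawn first, and A* then runs with $h=h_w$. A randomized rule is handled by fixing its random bits.

\begin{definition}
Let $L,K\ge1$. A rule is \emph{$L$-Lipschitz} if $\|h_w-h_{w'}\|_\infty\le L\|w-w'\|_\infty$ for all $w,w'$. It is \emph{$K$-simple} if the following holds for every edge $e$ and all values of the other weights. The range of $w_e$ can be cut into at most $K$ intervals such that, inside each one, the functions $w_e\mapsto h_w(v)$, $v\in V$, are affine and have at most three distinct slopes among them.
\end{definition}

The standard table-based heuristics are simple. Consider a finite distance in $G$, or in a fixed quotient of $G$ whose edges receive the minimum weight of their preimages. As a function of $w_e$ it has the form $\min(a,b+w_e)$. So does a sum of such distances in which each edge is charged to at most one quotient. A landmark bound is a difference of two distances. All these quantities have at most three pieces, with slopes in $\{-1,0,1\}$. If every $h_w(v)$ is a fixed min--max expression in a common pool of $k$ such quantities, then the rule is $O(k^2)$-simple. This covers maxima of tables, random lookups, and compression by minima, and it remains true when $h$ is multiplied by a constant.

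\medskip
\noindent\textbf{On tie-breaking}. A rule can create ties between keys with positive probability. We let $T$ be the number of expansions under the worst tie-breaking. We let $T^*$ be the largest possible number of expansions when \emph{any} open node may be selected in each iteration. Thus $T^*$ depends only on $G$, $s$ and $w$, and $T\le T^*$ for every rule.

\section{Smoothed Analysis}
This section proves the upper bounds.

\begin{theorem}\label{thm:upper}
The following hold for every $\kappa$-smoothed instance.
\begin{enumerate}[(a)]
\item For a $K$-simple rule, $\E[T]=O(K\kappa\, mn^9\log n)$.
\item Let $h=h_w+\xi$, where the rule $h_w$ is $L$-Lipschitz and the errors $\xi_v$ have densities at most $\kappa$ and are independent of each other and of $w$. Then $\E[T]=O(L\kappa^2mn^7\log n)$.
\item For an $L$-Lipschitz rule, $\E[T]\le(nL\kappa)^{O(\log n/\log\log n)}$.
\item $\E[T^*]\le\kappa\cdot2^{\sqrt{2n}+O(n^{1/4}\log n)}$.
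\end{enumerate}
\end{theorem}

\subsection{Descending paths and their gaps}\label{sec:gap}
After expanding $u$, A* explores everything that it can reach from $u$ through smaller keys. The next definition describes this region without reference to the run.

\begin{definition}[Descending paths]
A path $P$ starting at $u$ is \emph{descending} if
\begin{equation}\label{eq:desc}
w(P[u,x])+h(x)<h(u)\qquad\text{for every node $x\ne u$ of $P$.}
\end{equation}
The \emph{basin} $S_u$ is the set of ends of descending paths from $u$, including $u$ itself. For $z\in S_u$, let $D(u,z)$ be the minimum length of a descending $u$--$z$ path. Let $\gap(u,z)$ be the difference between the lengths of the two shortest such paths, or $\infty$ if there are fewer than two. Put $\delta=\min_{u,z}\gap(u,z)$.
\end{definition}

Removing cycles from a walk preserves~\eqref{eq:desc}. In particular, $x\in S_u$ and $z\in S_x$ imply $z\in S_u$. Also, every shortest path from $u$ in the induced subgraph $G[S_u]$ is descending, because its prefix to $x\ne u$ has length at most $D(u,x)<h(u)-h(x)$. So $D(u,\cdot)$ is the distance from $u$ in $G[S_u]$.

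\begin{lemma}\label{lem:gap}
For all weights and every heuristic, $T\le n^2+n^4/\delta$.
\end{lemma}
\begin{proof}
Consider an expansion of $u$ with label $\gamma$. Its \emph{phase} consists of this expansion and the maximal run of immediately following expansions with keys below $\gamma+h(u)$. Two phases are nested or disjoint. A phase has two further properties.

First, just before it starts, every open node has key at least $\gamma+h(u)$. Hence each later expansion in the phase has its parent in the phase. Its history therefore extends that of the first expansion by a descending path from $u$.

Second, when the phase ends, every $z\in S_u$ is closed and has $g(z)\le\gamma+D(u,z)$. This follows by induction along a shortest descending path. It holds for $u$. A closed node has been expanded with its current label, which gives the inequality for the next node. That node then has key below $\gamma+h(u)$, so it is not open.

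Consequently, if $z$ is expanded in the phase, its last such expansion has label exactly $\gamma+D(u,z)$, and any earlier one has a label larger by at least $\delta$.

After its first expansion, a phase splits into consecutive phases, its \emph{children}. Their first keys are nondecreasing, while the successive keys of one node strictly decrease. So there are at most $n$ children. For the same reason there are at most $n$ maximal phases. A chain of nested phases has at most $n$ members, since their first nodes lie on one history.

Fix $z$, and call a phase \emph{heavy} if it expands $z$ at least twice. The minimal heavy phases are disjoint, and each lowers the label of $z$ by at least $\delta$ within $[0,n]$. So there are at most $n/\delta$ of them, and at most $n^2/\delta$ heavy phases in all. The phase of an expansion of $z$ is not heavy. Each expansion of $z$ therefore lies in its own maximal non-heavy phase, which is either a maximal phase or a child of a heavy one. Thus $z$ is expanded at most $n+n^3/\delta$ times.
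\end{proof}

\subsection{Basins under a change of one weight}
Let $S_u^e$ be the basin of $u$ in $G-e$, for the same heuristic. It depends on $w_e$ only through the heuristic. Fix all randomness except $w_e$. Let $N_{u,e}$ be the least number such that $S_u^e$ takes at most $N_{u,e}$ values as $w_e$ ranges over $[0,1]$ minus some finite set.

\begin{lemma}\label{lem:defer}
For every $\eps>0$, we have $\prob[\delta\le\eps]\le\kappa\eps\sum_{u,e}\E[N_{u,e}]$.
\end{lemma}
\begin{proof}
Suppose $\gap(u,z)\le\eps$, and take a shortest-path tree of $G[S_u]$ rooted at $u$. One of the two shortest descending $u$--$z$ paths has an edge $e=(y,x)$ outside this tree. The slacks $D(u,y)+w_{(y,x)}-D(u,x)$ along that path are nonnegative and sum to at most $\eps$. Hence
\begin{equation}\label{eq:slack}
0\le w_e-\bigl(D(u,x)-D(u,y)\bigr)\le\eps .
\end{equation}
The tree paths are descending and avoid $e$. So $S_u^e=S_u$, and $D(u,\cdot)$ is the distance from $u$ in $(G-e)[S_u^e]$. Once all other randomness is fixed, \eqref{eq:slack} confines $w_e$ to $N_{u,e}$ intervals of length $\eps$ and a finite set. Now sum over $u$ and $e$.
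\end{proof}

\begin{lemma}\label{lem:simple}
For a $K$-simple rule, $N_{u,e}=O(Kn^3)$.
\end{lemma}
\begin{proof}
We work in $G-e$ and drop the superscript. Let $\theta=w_e$ range over the interior of one of the $K$ intervals. Call a node \emph{extreme} if its slope is the largest or the smallest one. For extreme $x$, all differences $h(x)-h(y)$ are monotone in the same direction. So $S_x$ is monotone in $\theta$ and changes at most $n$ times. Removing these points leaves at most $n^2+1$ open intervals on which all extreme nodes have constant basins. It suffices to show that $S_u$ changes at no more than $2n$ points of such an interval $I$. We may assume that $u$ is not extreme. Then every node whose slope differs from that of $u$ is extreme.

Each path is descending on an open interval of values of $\theta$. Thus $U_z=\{\theta\in I:z\in S_u\}$ is a finite union of open intervals. We claim that no component of any $U_z$ has both endpoints in $I$. Then each $U_z$ has at most two boundary points in $I$, as required.

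Suppose otherwise. Fix $\theta_0\in I$, and among the nodes $z$ with such a component $(\theta_-,\theta_+)$, choose one that maximizes $h(z)$ at $\theta_0$. Some $u$--$z$ path $P$ is descending just to the right of $\theta_-$ but not at $\theta_-$. Let $x$ be the last node of $P$ for which~\eqref{eq:desc} becomes an equality at $\theta_-$. Then $h(u)-h(x)$ has positive slope, so $x$ is extreme. Subtracting this equality from the later strict inequalities shows that $P[x,z]$ is descending at $\theta_-$. Hence $z\in S_x$ throughout $I$, and $U_x\subseteq U_z$. Since $U_x$ contains the points just to the right of $\theta_-$, it has a component inside $(\theta_-,\theta_+)$. If $x\ne z$, then $z\in S_x$ gives $h(x)>h(z)$ at $\theta_0$, contrary to the choice of $z$. So $x=z$, and $h(u)-h(z)$ has positive slope. The same argument at $\theta_+$ shows that it has negative slope, a contradiction.
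\end{proof}

\begin{lemma}\label{lem:errors}
In the setting of Theorem~\ref{thm:upper}(b), $\E[N_{u,e}]\le1+2nL\kappa$.
\end{lemma}
\begin{proof}
Fix everything except $w_e$ and $\xi_u$. A node $z\ne u$ that is reachable from $u$ in $G-e$ lies in $S_u^e$ exactly when $\xi_u$ exceeds
\[
B_z(w_e)=\min_P\ \max_{x\in P,\,x\ne u}\bigl(w(P[u,x])+h_w(x)+\xi_x-h_w(u)\bigr),
\]
where $P$ ranges over the $u$--$z$ paths of $G-e$. The function $B_z$ is $2L$-Lipschitz. By Banach's indicatrix theorem, $\int|B_z^{-1}(y)|\,dy$ equals the total variation of $B_z$, which is at most $2L$. So $B_z(w_e)=\xi_u$ has at most $2L\kappa$ solutions in expectation. The basin can change only at a solution for some $z$.
\end{proof}

\subsection{Cycle spaces}
From here on, a \emph{cycle} of a subgraph $H$ is a cycle of its underlying undirected multigraph. We view it as a vector $C\in\{-1,0,1\}^E$ whose signs record the directions of the edges. The cycles span the \emph{cycle space} of $H$. Its dimension, the \emph{rank} $r(H)$, is the number of edges outside a spanning forest. Call $H$ \emph{$\eps$-balanced} if $|C\cdot w|\le\eps$ for all its cycles. This property depends only on the cycle space. If some function $\pi$ satisfies $|\pi(y)+w_{(y,x)}-\pi(x)|\le\eps$ on all edges of $H$, then $H$ is $n\eps$-balanced.

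\begin{lemma}\label{lem:cycles}
Let $H$ have rank $r$.
\begin{enumerate}[(i)]
\item There are at most $2^r$ paths in $H$ between two given nodes.
\item The subgraphs of $H$ have at most $8^r$ distinct cycle spaces.
\item Let $C_1,\dots,C_k$ be linearly independent integer vectors, and let the $w_e$ be independent with densities at most $\kappa_e$. For any intervals $I_1,\dots,I_k$,
\[
\prob[C_i\cdot w\in I_i\text{ for all }i]\le\prod_i|I_i|\cdot\max_{|F|=k}\prod_{e\in F}\kappa_e .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Two such paths that agree outside a spanning forest differ by a circulation on the forest, so they are equal.

(ii) Repeatedly delete nodes of degree at most one, and then suppress nodes of degree two. Each remaining component is a loop or has minimum degree at least three, so at most $3r$ edges remain. Each represents a chain of edges of $H$, and every cycle is a union of whole chains. The cycle space of a subgraph is determined by the chains that it contains entirely.

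(iii) Choose $k$ coordinates $F$ that give a nonsingular minor, and fix the other weights. The minor has determinant at least one in absolute value. So the event confines $(w_e)_{e\in F}$ to a set of volume at most $\prod_i|I_i|$.
\end{proof}

\subsection{Isolation for Lipschitz heuristics}
Fix an $L$-Lipschitz rule and nodes $u\ne z$. Write $D_w$ for $D(u,z)$ under the weights $w$ and the heuristic $h_w$. Let $Q\subseteq[0,1]^E$ be a cube of side $\eta$, and let $I$ be an interval of length $\eta$. A $u$--$z$ path $P$ is a \emph{candidate} if there is a \emph{witness} $w\in Q$ for which $P$ is descending, $D_w\in I$, and $w(P)\le D_w+\eta$. Let $H(Q,I)$ be the union of the candidates. This graph can only shrink when $Q$ and $I$ shrink. Put $\rho=10n^2L$.

\begin{lemma}\label{lem:balanced}
The graph $H(Q,I)$ is $\rho\eta$-balanced under all weights in $Q$.
\end{lemma}
\begin{proof}
Let $P,P'$ be candidates with witnesses $w,w'$ and a common node $x$. We claim that
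\[
w(P[u,x])\ge w'(P'[u,x])-(n+2L)\eta .
\]
If not, consider the walk $P[u,x]$ followed by $P'[x,z]$. Under $w$, it reaches each node $y$ of its second part with length less than
\[
w'(P'[u,y])-2L\eta<h_{w'}(u)-h_{w'}(y)-2L\eta\le h_w(u)-h_w(y).
\]
So it satisfies~\eqref{eq:desc} for $w$. Its total length is less than $w'(P')-2\eta\le D_{w'}-\eta\le D_w$, which is impossible.

Now fix $w^*\in Q$. By the claim and symmetry, the $w^*$-lengths of any two candidate prefixes ending at $x$ differ by at most $(3n+2L)\eta$. Let $\pi(x)$ be one of these lengths. Then $|\pi(y)+w^*_{(y,x)}-\pi(x)|\le2(3n+2L)\eta\le10nL\eta$ on every edge of $H(Q,I)$.
\end{proof}

\begin{lemma}\label{lem:lip}
For an $L$-Lipschitz rule and every $\eps>0$, we have $\prob[\delta\le\eps]\le\eps\,(nL\kappa)^{O(\log n/\log\log n)}$.
\end{lemma}
\begin{proof}
Set
\[
p=\lceil\log n\rceil,\qquad M=\lceil2\rho\kappa m8^p\rceil,\qquad J=\lceil\log(3m)/\log p\rceil,\qquad \eta_j=M^{-j}.
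\]
Let $Q_j$ be the grid cube of side $\eta_j$ that contains $w$. Let $X_j=\max_I8^{r(H(Q_j,I))}$, where $I$ ranges over the $nM^j$ grid intervals of length $\eta_j$ in $[0,n)$.

Let $\mu_e$ be the probability mass of the side of $Q_j$ in coordinate $e$, and put $\phi_e=\eta_j/\mu_e$. The $\phi_e$ are independent and $\E[\phi_e]\le1$. Hence $Y=\prod_e(1+\phi_e/m)$ has $\E[Y]\le3$. Moreover, $\prod_{e\in F}\phi_e\le m^{|F|}Y$ for all $F\subseteq E$. Given $Q_j$, the weights are independent with densities at most $\kappa\phi_e/\eta_j$. By Lemma~\ref{lem:cycles}(iii), a fixed subgraph of rank $r$ is $\rho\eta_{j+1}$-balanced with conditional probability at most $(2\rho\kappa m/M)^rY\le8^{-pr}Y$.

The graph attaining $X_{j+1}$ is a $\rho\eta_{j+1}$-balanced subgraph of some $H(Q_j,I)$. By Lemma~\ref{lem:cycles}(ii), its cycle space belongs to a list of at most $nM^jX_j$ spaces determined by $Q_j$. Summing over this list gives
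\[
\E[X_{j+1}^p\mid Q_j]\le nM^jX_jY .
\]
Since $p\ge2$, the inequalities of Jensen and H\"older give
\[
\E[X_{j+1}]\le\E\bigl[(nM^jX_jY)^{1/p}\bigr]\le\bigl(3nM^J\,\E[X_j]\bigr)^{1/p}\qquad(j<J).
\]
As $X_0\le2^{3m}$ and $p^J\ge3m$, iteration yields $\E[X_J]\le6nM^J$.

This bound holds for every $\kappa$-smoothed distribution, and $X_J$ is a fixed function of the cube. Take $\phi_e$ at scale $J$. Then $\E[X_J\phi_e]$ is at most the expectation of $X_J$ when $w_e$ is made uniform on $[0,1]$. So $\E[X_J\phi_e]\le6nM^J$ as well.

If $\gap(u,z)\le\eps\le\eta_J$, then some $H(Q_J,I)$ contains two $u$--$z$ paths whose lengths differ by at most $\eps$. Given $Q_J$, there are at most $nM^JX_J$ pairs to consider, by Lemma~\ref{lem:cycles}(i). Each has this property with probability at most $2\eps\kappa M^J\sum_e\phi_e$. Therefore
\[
\prob[\gap(u,z)\le\eps]\le12n^2m\kappa M^{3J}\eps,
\]
and this bound is trivial for $\eps>\eta_J$. Sum over $u,z$, and note that $M=(nL\kappa)^{O(1)}$ and $J=O(\log n/\log\log n)$.
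\end{proof}

\subsection{Arbitrary orders of expansion}
In this subsection, let $q=\lceil n^{1/4}\log n\rceil$ and $\eta_j=2^{-q(j+1)}/\kappa$. Consider any run. An expansion is a \emph{$j$-break} if it changes $\lfloor g(v)/\eta_j\rfloor$ for some $v$; this includes making a label finite. A \emph{$j$-epoch} is a maximal sequence of consecutive expansions without a $j$-break. The grids are nested, and hence so are the epochs. A \emph{root} of an epoch is an expansion in it that has no parent in it. A root uses a label held at the start of the epoch, so there are at most $n$ roots.

Let $N$ be the maximum, over all runs, all $0$-epochs and all their roots, of the number of descendants of the root in the epoch, counting the root itself. There are at most $n(n/\eta_0+1)$ $0$-breaks. Thus
\begin{equation}\label{eq:epochs}
T^*=O\bigl(\kappa n^32^q(N+1)\bigr).
\end{equation}

\begin{lemma}\label{lem:tail}
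There is a constant $c$ such that $\prob[N\ge2n^22^k]\le4^{-k}$ for all $k\ge\sqrt{2n}+cn^{1/4}$.
\end{lemma}
\begin{proof}
Almost surely, distinct paths with the same ends have distinct lengths. Suppose that a root at node $u$ has a set $\mathcal A_0$ of at least $2n^22^k$ descendants in its $0$-epoch. Put $q'=q+\log n$ and $J=\lfloor k/q'\rfloor$.

\smallskip
\noindent\textbf{Step 1: nested balanced graphs}. Let $\mathcal A_{j+1}$ be a largest intersection of $\mathcal A_j$ with a $(j+1)$-epoch. A $j$-epoch contains fewer than $n2^q$ $(j+1)$-breaks. Hence $|\mathcal A_j|+1\le2^{q'}(|\mathcal A_{j+1}|+1)$.

Let $H_j$ consist of the edges $(y,x)$ such that some expansion of $x$ in $\mathcal A_j$ has as its parent an expansion of $y$ in $\mathcal A_j$. Then $H_0\supseteq H_1\supseteq\dots\supseteq H_J$. The rounded labels $\pi_j(v)=\eta_j\lfloor g(v)/\eta_j\rfloor$ are constant during the $j$-epoch. So $|\pi_j(y)+w_{(y,x)}-\pi_j(x)|\le\eta_j$ on $H_j$, and $H_j$ is $n\eta_j$-balanced. A member of $\mathcal A_j$ is determined by a root of its $j$-epoch and a path in $H_j$ from the node of that root. By Lemma~\ref{lem:cycles}(i), $|\mathcal A_j|\le n^22^{r(H_j)}$. It follows that $r(H_j)\ge k-jq'$, and therefore
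\begin{equation}\label{eq:ranks}
\sum_{j=0}^Jr(H_j)\ge\frac{k^2}{2q'} .
\end{equation}

\noindent\textbf{Step 2: a short description of $H_0$}. Let $S$ be the set of nodes expanded in $\mathcal A_0$. An expansion relaxes all outgoing edges. So \emph{every} edge $(y,x)$ of $G[S]$ satisfies $\pi_0(x)\le\pi_0(y)+w_{(y,x)}+\eta_0$. Also, every $x\in S$ is reachable from $u$ in $H_0$. Hence the distance from $u$ to $x$ in $G[S]$ is within $n\eta_0$ of $\pi_0(x)-\pi_0(u)$.

Let $R$ be the shortest-path tree of $G[S]$ rooted at $u$, and let $F$ be the set of edges of $H_0$ outside $R$. The fundamental cycle $C$ of each edge of $F$ has $|C\cdot w|\le3n\eta_0$. Enlarge $H_0$ to $R\cup F$, which preserves~\eqref{eq:ranks}. Write $r_j=r(H_j)$ and $r_{J+1}=0$, so that $r_0=|F|$. Note that $R$ is also the shortest-path tree of $G[S]-F$.

\smallskip
\noindent\textbf{Step 3: the union bound}. There are at most $n2^n$ choices of $(u,S)$, at most $n^{2(k+1)}$ choices of the ranks, and then at most $m^{r_0}$ choices of $F$. Fix these, and reveal the weights outside $F$. This determines $R$ and $H_0$. The cycle space of $H_{j+1}$ is that of a subgraph of the union of the cycles of $H_j$. So Lemma~\ref{lem:cycles}(ii) leaves at most $\prod_j8^{r_j}$ choices for the chain of cycle spaces.

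For each chain, take a basis of cycles for $H_J$. Extend it by cycles of $H_{J-1},\dots,H_1$ in turn, and finally by fundamental cycles of $H_0$. The $r_j-r_{j+1}$ cycles added for $H_j$ must satisfy $|C\cdot w|\le3n\eta_j$. A circulation on $R\cup F$ is determined by its values on $F$, so the basis remains independent when restricted to $F$. By Lemma~\ref{lem:cycles}(iii), these conditions hold with probability at most
\[
\prod_{j=0}^J(6n\kappa\eta_j)^{r_j-r_{j+1}}=(6n)^{r_0}\,2^{-q\sum_jr_j}.
\]
By~\eqref{eq:ranks}, the total probability is at most
\[
n2^n\,n^{2(k+1)}\bigl(48n^32^{-q}\bigr)^{k^2/(2q')}
\le2^{\,n+O(k\log n)-(1-O(n^{-1/4}))k^2/2}.
\]
This is at most $4^{-k}$ in the stated range.
\end{proof}

\subsection{Putting things together}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\prob[\delta\le\eps]\le\Phi\eps$ for all $\eps>0$, where $\Phi\ge1$. Lemma~\ref{lem:gap} and the bound $T\le n^n$ give
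\[
\E[T]\le n^2+1+\int_1^{n^n}\frac{\Phi n^4}{x}\,dx=O(\Phi n^5\log n).
\]
Lemmas~\ref{lem:defer} and~\ref{lem:simple} give $\Phi=O(K\kappa mn^4)$, proving (a). Lemmas~\ref{lem:defer} and~\ref{lem:errors} give $\Phi=O(L\kappa^2mn^2)$, proving (b). Lemma~\ref{lem:lip} gives (c). Finally, Lemma~\ref{lem:tail} gives $\E[N]\le2^{\sqrt{2n}+O(n^{1/4})}$, and (d) follows from~\eqref{eq:epochs}.
\end{proof}

\section{Lower Bounds}
We now match parts (c) and (d) of Theorem~\ref{thm:upper}. A rule is called admissible if $h_w$ is nonnegative and admissible for all $w$ in the support of the distribution.

\begin{theorem}\label{thm:lower}
The following hold for acyclic graphs on $n$ nodes and for every tie-breaking.
\begin{enumerate}[(a)]
\item If $n^5\le\kappa\le2^{o(n)}$, there are a $\kappa$-smoothed instance and an admissible rule for which A* makes at least $\kappa\cdot2^{(1-o(1))\sqrt{2n}}$ expansions with probability $1-o(1)$.
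\item There are an $n^5$-smoothed instance and an admissible $n^9$-Lipschitz rule for which A* makes $n^{\Omega(\log n/\log\log n)}$ expansions with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

\subsection{A counter inside a larger graph}
Both constructions select a binary counter, in the spirit of~\cite{johnson,martelli}, from a larger graph. The heuristic must keep the remaining edges from disturbing it.

Let $G$ be acyclic. Suppose that $t$ has no outgoing edge and that every edge into $t$ has weight at least $1/2$. Let $x_0=s,x_1,\dots,x_k$ be nodes other than $t$. For each $i$, let $A_i$ and $B_i$ be paths from $x_{i-1}$ to $x_i$ that share a possibly trivial prefix and are then disjoint until $x_i$. Let $y_i$ be a node of $B_i$ that is not on $A_i$. The union of these paths is the \emph{core}. A \emph{detour} is a path between two distinct core nodes that has no core edge and no interior core node.

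Given $\pi,\beta:V\setminus\{t\}\to[0,1/4]$ with $\pi(s)=0$, define the \emph{reduced weights} $c(y,x)=w_{(y,x)}+\pi(y)-\pi(x)$ on $G-t$.

\begin{lemma}\label{lem:counter}
Suppose that the following hold.
\begin{enumerate}[(1)]
\item Core edges have $c=0$, except that the last edge of $A_i$ has $c=d_i>0$. Moreover, $d_1<1/16$ and $\sum_{j>i}d_j\le(1-1/n)d_i$ for all $i$.
\item $\beta(y_i)=2\sum_{j\ge i}d_j$, and $\beta=0$ on the other core nodes.
\item If $c(y,x)<0$, then $y$ is outside the core and $|c(y,x)|\le\beta(y)/n^3$.
\item Every detour that starts in $(A_i\cup B_i)-x_i$ is a single edge with $c\ge2d_i$, or has an interior node with $\beta\ge8d_i$.
\end{enumerate}
Then $h=1/4-\pi+\beta$, with $h(t)=0$, is admissible, and A* expands $x_k$ at least $2^k$ times.
\end{lemma}
\begin{proof}
Admissibility follows from $0\le h\le1/2$. We show that each of the $2^k$ core paths $P$ from $s$ to $x_k$ is a history. For any path $P'$ from $s$, the key of a node $x\neq t$ \emph{on $P'$} is $w(P'[s,x])+h(x)=1/4+c(P'[s,x])+\beta(x)$. All keys on $P$ are at most $1/4+\beta(y_1)<1/2$, so they are below every key of $t$.

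Let $y$ be a node of $P$, and let $P'\ne P[s,y]$ be an $s$--$y$ path with $w(P')\le w(P[s,y])$. Let $a$ be the last node of their common prefix. We claim that some node strictly between $a$ and $y$ has a larger key on $P'$ than any node after $a$ has on $P$.

Let $a\in(A_i\cup B_i)-x_i$, and measure keys relative to $1/4+c(P[s,a])$. By (1) and (2), the keys on $P$ after $a$ are at most $\beta(y_i)<4d_i$. They are strictly below $\beta(y_i)$ if $P$ uses $A_i$. Let $b$ be the largest value of $\beta$ on a non-core node of $P'$, or $0$ if there is none. By (3), the negative edges of $P'$ have total reduced weight at least $-b/n^2$. If $b\ge8d_i$, the node attaining $b$ has relative key at least $b-b/n^2>4d_i$, and the claim holds.

Otherwise, the negative edges total more than $-d_i/n$. Since $c(P'[a,y])\le c(P[a,y])\le2d_i-d_i/n$, no edge of $P'[a,y]$ has $c\ge2d_i$. By (4), $P'$ takes no detour from $(A_i\cup B_i)-x_i$. Hence $a$ is the node at which $A_i$ and $B_i$ separate, and $P$ and $P'$ follow different branches to $x_i$. If $P'$ followed $A_i$, then $c(P'[a,y])>d_i-d_i/n\ge c(P[a,y])$, which is false. So $P'$ follows $B_i$, and the node $y_i$ proves the claim.

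Now suppose that $P[s,y]$ is the shortest prefix of $P$ that is not a history. Consider the expansion whose history is the preceding prefix. Either it fails to lower $g(y)$, or it lowers $g(y)$ and this label is lowered again before $y$ is expanded; the search cannot stop in between. In both cases $y$ receives a label along a path $P'$ as above. The nodes of $P'$ strictly between $a$ and $y$ are expanded, with their keys on $P'$, after the expansion with history $P[s,a]$ and before $y$ receives that label. Throughout this period, some node of $P$ after $a$ is open with its key on $P$. Since A* selects a minimum key, this contradicts the claim.
\end{proof}

\subsection{Arbitrary heuristics}
A block of about $\ell$ nodes will offer about $2^\ell$ paths. This is enough to set one value $d_i$ to about $2^{-\ell}$ times the noise level.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Put $\sigma=1/\kappa$ and $\eps_i=2^{-i}n^{-5}$. For an integer $k=o(n)$ chosen below, define
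\[
W_i=[(4k-2i-1)\eps_i,\ (4k-2i)\eps_i],\qquad 1\le i\le k.
\]
If $d_i\in W_i$, then $d_i-\sum_{j>i}d_j\ge\eps_i\ge d_i/n$. This remains true if some indices are dropped. The graph is a series of blocks in order of increasing $i$, followed by an edge into $t$ that is uniform on $[1/2,1]$. The $O(\log n)$ indices with $\sigma/n^2<\eps_i<4\sigma$ receive no block.

\smallskip
\noindent\textbf{Coarse blocks}. If $\eps_i\ge4\sigma$, the block consists of two paths $A_i,B_i$ with two edges each. The first edge of $A_i$ is uniform on $\min W_i+[2\sigma,3\sigma]$, and the other three are uniform on $[0,\sigma]$. Then $w(A_i)-w(B_i)\in W_i$ always.

\smallskip
\noindent\textbf{Fine blocks}. If $\eps_i\le\sigma/n^2$, let $\ell=\ell_i=\lceil\log(\sigma/\eps_i)\rceil$ and $q=\lceil n^{1/3}\rceil$. The block has two sides between its entry $v_0$ and its exit $v_\ell$.

Side A has nodes $v_0,\dots,v_\ell$ and all edges $(v_a,v_b)$ with $a<b$, except $(v_0,v_\ell)$. The weight of $(v_a,v_b)$ is uniform on $[(4(b-a)-3)\sigma,(4(b-a)-2)\sigma]$. Paths across this side have lengths in $[\ell\sigma,4\ell\sigma]$. Each edge is longer by at least $\sigma$ than every other path with the same ends.

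Side B has two layers of $q$ nodes. It has all edges from $v_0$ to the first layer, from the first layer to the second, and from the second to $v_\ell$. The $q^2$ middle edges are uniform on $[0,4\ell\sigma]$, and the others are uniform on $[0,\sigma]$.

A fine block adds $\ell_i+2q$ nodes, and $\ell_i$ grows by one with $i$. So the graph has at most $\ell_k^2/2+O(q\ell_k+\log\kappa)$ nodes. We can therefore choose $k$ with $\ell_k=(1-o(1))\sqrt{2n}$ and pad with isolated nodes. Then $k=\log\kappa+(1-o(1))\sqrt{2n}$. Every path that avoids $t$ has length $O(n^{-4})$.

\smallskip
\noindent\textbf{Most fine blocks succeed}. A block \emph{succeeds} if it has paths $A$ and $B$ across its two sides with $w(A)-w(B)\in W_i$. Let $\omega=n^{1/8}$. Fix $N=\lfloor\sigma/(\omega\eps_i)\rfloor$ of the $2^{\ell-1}-1$ paths across side A. Two of them have lengths within $\eps_i$ of each other with probability at most $2\eps_i/\sigma$. By Markov's inequality, with probability at least $1-4/\omega$, at least half of the $N$ lengths are farther than $\eps_i$ from all the others. In that case, the set
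\[
\bigcup_A\,(w(A)-W_i)\subseteq[(\ell-1)\sigma,4\ell\sigma]
\]
has measure at least $N\eps_i/2\ge\sigma/(4\omega)$. Fix side A and the outer edges of side B. Each middle edge puts the length of its path in this set with probability at least $1/(16\omega\ell)$, independently of the others. Since $q^2/(\omega\ell)\to\infty$, the failure probability is $o(1)$, uniformly in $i$. With probability $1-o(1)$, only $o(\sqrt n)$ blocks fail.

\smallskip
\noindent\textbf{The heuristic}. The core consists of the two paths in each coarse or successful block. A failed block is crossed by one path of side B, which becomes part of the common prefix of the next pair. Failed blocks after the last pair stay outside the core. Define $\pi$ and $\beta$ on the core by conditions (1) and (2) of Lemma~\ref{lem:counter}, and put $\pi=0$ and $\beta=1/4$ elsewhere.

A non-core edge between core nodes skips part of a path on side A, so it has $c\ge\sigma\ge2d_i$. Every other detour meets a node with $\beta=1/4$. This gives (4). Edges leaving core nodes have $c\ge0$, and all edges have $c\ge-O(n^{-4})$. This gives (3). The lemma now yields $2^{k-o(\sqrt n)}$ expansions. On the exceptional event we take $h=0$.
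\end{proof}

\subsection{Lipschitz heuristics}
A Lipschitz rule can respond to the fine digits of the weights only by small changes. We therefore make the choices in stages. Each stage chooses between paths whose lengths are already nearly equal, so that a small penalty enforces the choice. We use the following result; see also~\cite{dacunha}.

\begin{lemma}[Lueker~\cite{lueker}]\label{lem:lueker}
There is a constant $C$ such that the following holds for $0<\eps<1/3$. Given at least $C\log(1/\eps)$ independent uniform numbers in $[-1,1]$, with probability at least $1-\eps$ every point of $[-1/2,1/2]$ is within $\eps$ of a subset sum.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $\eta_j=n^{-4-j}$, and let $b=\lceil C'\log n\rceil$ for a large constant $C'$.

\smallskip
\noindent\textbf{Diamonds}. A \emph{diamond of level $l\ge0$} has two branches from its entry to its exit. The \emph{plain} branch is a path of two edges, the first of which is called \emph{free}. The \emph{adjustable} branch is a series of smaller diamonds, its \emph{children}, followed by a path of two edges. There are $b$ children of each level $0,\dots,l-1$. The last node of each branch before the exit is its \emph{gate}. A diamond of level $l$ has $4(b+1)^l$ edges.

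Let $\lambda_0=\eta_0$ and $\lambda_l=b\sum_{j<l}\lambda_j$. The free edge of a level-$l$ diamond is uniform on $[\lambda_l,\lambda_l+\eta_1]$. At level $0$, the first edge of the adjustable branch is uniform on $[\eta_0/2,3\eta_0/2]$. All other edges are uniform on $[0,\eta_1]$.

Let $\tau_i=3^{-i}\eta_1$, and let $l_i$ be the least level with $\eta_{l_i}\le\tau_i/10$. The graph is a series of $k$ \emph{outer} diamonds of levels $l_1,\dots,l_k$, followed by an edge into $t$ that is uniform on $[1/2,1]$. All other diamonds are \emph{inner}. Since $l_k=O(1+k/\log n)$, we can take $k=\Theta(\log^2n/\log\log n)$ with at most $n/2$ edges, and pad with isolated nodes. Every path that avoids $t$ has length $O(n^{-2})$.

\smallskip
\noindent\textbf{Choosing branches}. We choose one branch in every inner diamond. For a diamond $\Gamma$, let $\Delta_\Gamma$ be the length of its adjustable branch, following the chosen branches inside it, minus the length of its plain branch. The \emph{target} $\tau_\Gamma$ is $\tau_i$ for the $i$th outer diamond and $0$ for inner ones.

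Let $\Gamma$ have level $l\ge1$, and suppose that the choices strictly inside its children have been made. Replace the weight of its free edge by the midpoint of the grid interval of length $\eta_l$ that contains it. With this replacement, let $R_0$ be $\tau_\Gamma$ plus the length of the plain branch, minus the length of the adjustable branch when all children use their plain branches. Then $|R_0|=O(bl\eta_1)\le\eta_0/8$.

For $j=0,\dots,l-1$, we choose the set $\mathcal S_j$ of level-$j$ children that use their adjustable branches, and put
\[
R_{j+1}=R_j-\sum_{\Gamma'\in\mathcal S_j}\Delta_{\Gamma'} .
\]
This is $\tau_\Gamma$ plus a signed sum of at most $n$ weights. We take the first set, in a fixed order, that minimizes $|R_{j+1}|$ when these weights are rounded down to multiples of $\eta_{j+3}$. Rounding changes $R_{j+1}$ by at most $\eta_{j+2}$. By induction on $j$, the branch chosen in any inner diamond of level $j$ depends only on the grid cube of side $\eta_{j+3}$ that contains $w$.

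Call $\Gamma$ \emph{tuned} if it has level $0$, or if its children are tuned and $|R_l|\le\eta_l/8$. Given that $\Gamma$ is tuned, the law of $\Delta_\Gamma-\tau_\Gamma$ is a mixture of uniform laws on intervals of length $\eta_l$ centered within $\eta_l/8$ of zero. This is immediate at level $0$. At higher levels, $\Delta_\Gamma-\tau_\Gamma$ equals $-R_l$ minus the offset of the free weight from its midpoint, and the procedure never used this offset. In particular, a tuned diamond satisfies
\begin{equation}\label{eq:tuned}
|\Delta_\Gamma-\tau_\Gamma|\le\eta_l .
\end{equation}

Condition on all children of $\Gamma$ being tuned. They have disjoint edge sets, so their values $\Delta_{\Gamma'}$ are independent. For a child of level $j$, the law has a component of mass $1/2$ that is uniform on $[-\eta_j/4,\eta_j/4]$. By a Chernoff bound and Lemma~\ref{lem:lueker} with $\eps=n^{-2}$, with probability at least $1-2n^{-2}$, every point of $[-\eta_j/8,\eta_j/8]$ is within $\eta_{j+2}$ of a subset sum of the level-$j$ values. In that case, $|R_j|\le\eta_j/8$ implies $|R_{j+1}|\le3\eta_{j+2}\le\eta_{j+1}/8$. By a union bound, all diamonds are tuned with probability $1-o(1)$.

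Let $\mathcal W$ be the set of weight vectors in the support for which all diamonds are tuned and every weight is at distance at least $\eta_{j+2}$ from $\eta_j\mathbb Z$, for $3\le j\le l_k+3$. The second requirement fails with probability $O(l_k/n)$. So $\prob[\mathcal W]=1-o(1)$.

\smallskip
\noindent\textbf{The heuristic on $\mathcal W$}. In the $i$th outer diamond, let $B_i$ be the plain branch, let $y_i$ be its gate, and let $A_i$ be the chosen path through the adjustable branch. Then $d_i=w(A_i)-w(B_i)\in[0.9\tau_i,1.1\tau_i]$ by~\eqref{eq:tuned}. Delete the last edge of every $A_i$ and of every unchosen branch. Apart from $t$ and the isolated nodes, what remains is a tree rooted at $s$. Let $\pi$ be the distance from $s$ in this tree, and let $\pi=0$ on isolated nodes. Set $\beta=n^3\eta_j$ on the gate of the unchosen branch of each inner diamond of level $j$. Set $\beta(y_i)=2\sum_{j\ge i}d_j$, and $\beta=0$ elsewhere.

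Conditions (1) and (2) of Lemma~\ref{lem:counter} hold by construction. The only negative reduced weights are on last edges of unchosen branches. They equal $\pm\Delta_\Gamma$, so~\eqref{eq:tuned} gives (3). A detour in the $i$th outer diamond must return to the core from the gate of an unchosen branch, of some level $j<l_i$. There $\beta=n^3\eta_j>n^3\tau_i/10\ge8d_i$, which gives (4). Hence A* makes at least $2^k=n^{\Omega(\log n/\log\log n)}$ expansions.

\smallskip
\noindent\textbf{The Lipschitz bound}. Let $w,w'\in\mathcal W$. If all choices agree, then $\|h_w-h_{w'}\|_\infty=O(n)\|w-w'\|_\infty$. Otherwise, let $j$ be the least level at which a choice differs. Then $w$ and $w'$ lie in different cubes of side $\eta_{j+3}$, so $\|w-w'\|_\infty\ge\eta_{j+5}$.

The values of $\beta$ on gates of inner diamonds differ by at most $n^3\eta_j$. The tree path to a given node consists of fixed edges and complete traversals of a fixed list of inner diamonds. A diamond of level below $j$ is traversed in the same way under $w$ and $w'$. For any other diamond, each traversal is within $\eta_j$ of the length of the plain branch, by~\eqref{eq:tuned}. Similarly, $d_i$ is the same linear form for both vectors if $l_i\le j$, and otherwise both values are within $\eta_j$ of $\tau_i$. Altogether,
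\[
\|h_w-h_{w'}\|_\infty=O(n)\|w-w'\|_\infty+O(n^3\eta_j)\le n^9\|w-w'\|_\infty .
\]
For $v\ne t$, extend the rule to all $w$ by McShane's formula~\cite{mcshane},
\[
h_w(v)=\min\Bigl\{\tfrac12,\ \inf_{w'\in\mathcal W}\bigl(h_{w'}(v)+n^9\|w-w'\|_\infty\bigr)\Bigr\},
\]
and keep $h_w(t)=0$. The extension is $n^9$-Lipschitz and has values in $[0,1/2]$, so it is admissible.
\end{proof}

\section{Connections to Number Balancing}
On $\mathcal W$, the rule of Theorem~\ref{thm:lower}(b) is computable in polynomial time, since each stage examines $2^b=n^{O(1)}$ sets. So efficient heuristics can force superpolynomial running time. The rule of Theorem~\ref{thm:lower}(a), in contrast, searches through exponentially many paths of each block. We show that any rule that makes A* slow must solve a subset-sum problem. Running times here count arithmetic operations on reals.

\begin{theorem}\label{thm:balance}
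Suppose that each $w_e$ is uniform on a given interval of length $1/\kappa$, that $h_w$ is computable in polynomial time, and that $T\ge n^2+B$ with probability $p$, where $B>0$. Then, given a uniform $a\in[0,1)^E$, one can find in polynomial time, with probability at least $p$, a nonzero $x\in\{-1,0,1\}^E$ such that $x\cdot a$ is within $\kappa n^4/B$ of an integer.
\end{theorem}
\begin{proof}
Let $w_e$ be the point of its interval with $\kappa w_e\equiv a_e\pmod1$. Then $w$ has the prescribed distribution. By Lemma~\ref{lem:gap}, $\delta\le n^4/B$ with probability at least $p$. For each $u$, compute $S_u$ and a shortest-path tree of $G[S_u]$ by Dijkstra's algorithm, discarding nodes that violate~\eqref{eq:desc}. By~\eqref{eq:slack}, one of the resulting fundamental cycles $x$ has $|x\cdot w|\le\delta$. Finally, $x\cdot a\equiv\kappa\,x\cdot w\pmod1$.
\end{proof}

For balancing $m$ random numbers, the best precision known in polynomial time is $2^{-\Theta(\log^2m)}$, achieved by the method of Karmarkar and Karp~\cite{kk}. Vafa and Vaikuntanathan~\cite{vafa} rule out precision $2^{-\log^{3+\eps}m}$ under a lattice assumption, for the closely related problem without reduction modulo one. We regard Theorem~\ref{thm:balance} as evidence, though not a proof, that every efficiently computable heuristic has quasi-polynomial smoothed complexity.

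\section{Conclusion}
We determined the smoothed complexity of A* for heuristics that depend on the perturbed weights. It is $\kappa\cdot2^{(1+o(1))\sqrt{2n}}$ in general and $n^{\Theta(\log n/\log\log n)}$ for Lipschitz heuristics. It is polynomial for the standard table-based heuristics, and for Lipschitz heuristics with independent errors.

Two questions remain. Our polynomial bounds have large exponents, and the right exponents for pattern databases and landmarks are unknown. Also, Lemma~\ref{lem:simple} depends on having at most three slopes. It is open whether a polynomial bound holds for all piecewise linear heuristics with polynomially many pieces along each coordinate.

\end{document}
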